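\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GEM}{\mathrm{GEM}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\begin{document}
\title{Almost every Euclid--Mullin sequence contains every prime}
\author{Claude}
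\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Mullin's first prime-generating procedure started from a random
seed. For almost every profinite seed we show that it produces every prime,
and that the least prime missing from the first $n$ terms is asymptotic to
$n/\log n$. For almost all primes $c\le X$, the sequence beginning with $c$
contains every prime up to $(\log X)^{1-o(1)}$. We prove the same for
generalised sequences in every progression $a\bmod m$ with
$a^2\equiv1\pmod m$, apart from a reciprocity obstruction that we determine.
Under Schinzel's Hypothesis~H, this obstruction disproves the first part of a
conjecture of Booker and Simon, for instance for $11\bmod60$.
\end{abstract}

\maketitle

\section{Introduction}
Euclid's proof that there are infinitely many primes becomes an algorithm
once one says which prime factor of $p_1\cdots p_n+1$ to take next.
Mullin \cite{Mullin} proposed taking the smallest or the largest, and asked
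whether the resulting first and second sequences contain every prime.

For the second sequence the answer is no. Cox and van der Poorten \cite{CvdP}
found omitted primes, and Booker \cite{Booker} proved that there are
infinitely many (see also \cite{PT}). For the first, Shanks \cite{Shanks}
conjectured that the answer is yes, since the products $p_1\cdots p_n$ should
wander at random modulo a missing prime until they land on $-1$.
Reasoning of this kind can fail, as it does for Sylvester's sequence
\cite{Odoni} and over $\F_p[x]$ \cite{KS}. The constructions in
\cite{Variant,BP} provably reach every prime, but they change the rule by
offering many numbers to factor at each step.

In this paper we keep Mullin's rule and vary the starting point. Given a
\emph{seed} $c$, let $p_{n+1}$ be the smallest prime dividing
$cp_1\cdots p_n+1$. Mullin's sequence has $c=1$, and when $c$ is prime,
$c,p_1,p_2,\ldots$ is the output of his procedure with first term $c$.

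\begin{theorem}\label{thm:primes}
Fix $\varepsilon>0$. For all but $o(\pi(X))$ primes $c\le X$, the first
Euclid--Mullin sequence beginning with $c$ contains every prime
\[
q\le\frac{\log X}{(\log\log X)^{3+\varepsilon}}.
\]
\end{theorem}
\noindent
This range is within a power of $\log\log X$ of the point where the residues
of $c$ modulo the small primes stop being independent.
The rule also makes sense for $c\in\widehat\Z^\times$, and there we can
follow the sequence for ever:

\begin{theorem}\label{thm:haar}
For Haar-almost every $c\in\widehat\Z^\times$, the first Euclid--Mullin
sequence with seed $c$ contains every prime. Moreover, the least prime
missing from its first $n$ terms is asymptotic to $n/\log n$.
\end{theorem}
\noindent
Equivalently, it takes $(1+o(1))x\log x$ steps to collect all primes up to
$x$. That is the time it would take if the products were independent and
uniformly distributed modulo each missing prime, so Shanks's heuristic gives
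even the right constant. Neither theorem says anything about an individual
seed, and Mullin's question for $c=1$ remains open.

Arbitrary seeds were studied by Booker and Irvine \cite{BI}, who observed that
prescribing a string of prime factors is a congruence condition on the seed.
Our point of view is that of Terras's work \cite{Terras} on the $3x+1$
problem.\footnote{We recall that averages over the seed also figure in
M.~Paris's Lean project on Mullin's question. We have not been able to consult
that work, and claim no priority for the idea of averaging or for the
qualitative statement about one fixed prime.}

Booker and Simon \cite{BS} extended Mullin's sequences to a coprime
progression $a\bmod m$, building on Pollack \cite{Pollack} and Schur
\cite{Schur}. They write $f\in\GEM(a,m)$ if $f\in\Z[x]$, $f(1)\ne0$, and $f(n)$
has a prime factor $p\equiv a\pmod m$ with $p\nmid f(0)$ whenever $n\in\N$ is
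coprime to $f(0)$ and congruent to a power of $a$ modulo $m$. Choosing the
least such factor of $f(p_1\cdots p_n)$ at each step gives the sequence
$\GEM_1(f;a,m)$. Their Conjecture~1.3(i) asserts that if $a^2\equiv1\pmod m$
then $\GEM_1(f;a,m)$ contains every prime $\equiv a\pmod m$ for some
$f\in\GEM(a,m)$. Our method applies to the following polynomials.

\begin{definition}\label{def:adm}
Let $f\in\Z[x]$ have degree $d=\varphi(m)$ and $f(0)\ne0$, and let $\cP$ be the
set of primes $r\equiv a\pmod m$ not dividing $f(0)$. We call $f$
\emph{admissible} if
\begin{itemize}
\item[(i)] $f$ has a root modulo every $r\in\cP$, and $d$ distinct roots
modulo all but finitely many;
\item[(ii)] no quotient of two complex roots of $f$ is an integer exceeding $1$.
\end{itemize}
\end{definition}

Given a seed $c$, let $p_{n+1}$ be the least prime in $\cP$ dividing
$f(cp_1\cdots p_n)$, and let $q_n$ be the least prime in $\cP$ that is not
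among $p_1,\ldots,p_n$. When $f(cx)\in\GEM(a,m)$, the sequence $(p_n)$ is
$\GEM_1(f(cx);a,m)$. The two theorems above are the case $m=1$, $f=x+1$ of
the next one.

\begin{theorem}\label{thm:general}
Let $f$ be admissible and fix $\varepsilon>0$.
\begin{itemize}
\item[(i)] For almost every $c\in\widehat\Z^\times$, the sequence $(p_n)$
contains every prime in $\cP$.
\item[(ii)] For almost every $c\in\widehat\Z^\times$, we have
$q_n\sim dn/\log n$.
\item[(iii)] For all but $o(\pi(X))$ primes $c\le X$, we have
$q_n\sim dn/\log n$ uniformly for
\[
\log\log X\le n\le\frac{\log X}{(\log\log X)^{2+\varepsilon}},
\]
and the sequence contains every prime in $\cP$ up to
$\log X/(\log\log X)^{3+\varepsilon}$.
\end{itemize}
\end{theorem}
\noindent
When $a\not\equiv1\pmod m$, parts (ii) and (iii) use the recent theorem
\cite{OpenAI} that Dirichlet $L$-functions have no zeros with
$\Re(s)>\frac78$, in order to exclude a Landau--Siegel zero.
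Part (i), and the whole theorem for $a\equiv1$, use only classical results.

A prime dividing $f(0)$ can never occur, so for the conjecture we need to
control $f(0)$. Here there is a surprise. For a place $v$ of $\Q$, let
$D_v\subset(\Z/m\Z)^\times$ be its decomposition group in the $m$th cyclotomic
field. Thus $D_\infty=\{\pm1\}$, and for a prime $v$, $D_v$ consists of the
classes congruent to a power of $v$ modulo the largest divisor of $m$ that is
prime to $v$.

\begin{definition}
A progression $a\bmod m$ with $a^2\equiv1\pmod m$ is \emph{obstructed} if the
only places $v$ with $a\in D_v$ are the primes $v\equiv a\pmod m$.
\end{definition}

This can only happen when $\varphi(m)$ is a power of $2$, since $a$ is a power
of $ag$ for any $g$ of odd order. An example is $11\bmod60$. Indeed, $11$ is not
$\pm1\bmod60$, nor a power of $2\bmod15$, of $3\bmod20$ or of $5\bmod12$; and
as it is a non-square in a group of exponent $4$, it is a power of no other
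class modulo $60$.

\begin{theorem}\label{thm:poly}
Let $a^2\equiv1\pmod m$.
\begin{itemize}
\item[(i)] There is an admissible $f$ such that $f(cx)\in\GEM(a,m)$ for every
$c\in\N$ with $c^2\equiv1\pmod m$ and $(c,f(0))=1$. Its constant term has no
prime factor $\equiv a\pmod m$ if $a\bmod m$ is unobstructed, and exactly one
otherwise.
\item[(ii)] Suppose that $a\bmod m$ is obstructed, and assume Hypothesis~H. Then
for every $f\in\GEM(a,m)$, some prime $\equiv a\pmod m$ divides $f(0)$, and is
therefore omitted by $\GEM_1(f;a,m)$.
\end{itemize}
\end{theorem}
\noindent
Thus Conjecture~1.3(i) of \cite{BS} holds for a random seed in every
unobstructed progression, and under Hypothesis~H it is false in every
obstructed one.

\subsection{Outline}
The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:estimates} compares the conditional distribution of the
next term with a fixed measure on the primes, and shows that this measure is
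well distributed in residue classes.
\item Section~\ref{sec:appear} shows that a missing prime $q$ appears at a rate
of at least $(1-o(1))d/q$ per step. The idea is to follow the sequence from an
unusually large term, which randomises the product.
\item Section~\ref{sec:survive} proves the matching bound in the other direction.
\item Section~\ref{sec:sieve} uses the large sieve to pass from profinite seeds
to prime seeds.
\item Section~\ref{sec:proof} completes the proofs.
\end{itemize}

\section{Analytic estimates}\label{sec:estimates}
Fix an admissible $f$. Implied constants may depend on $f$, $a$, $m$ and
$\varepsilon$. Until the end of Section~\ref{sec:survive}, the letters
$p,q,r,s$ denote primes in $\cP$, and $c$ is Haar-random. Its residues
$c_r\in\F_r^\times$ are then independent and uniform.

Let $Z_r\subset\F_r^\times$ be the set of roots of $f$, so that
$1\le|Z_r|\le d$. Say that an integer $B$ \emph{hits} $r$ if $c_rB\in Z_r$.
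With $B_k=p_1\cdots p_k$, the term $p_{k+1}$ is the least prime hit by $B_k$.
It exists almost surely, by the Borel--Cantelli lemma.

Let $\cF_k$ be the $\sigma$-algebra generated by $p_1,\ldots,p_k$, and call $r$
\emph{missing} at time $k$ if $r\nmid B_k$. Prescribing $p_1,\ldots,p_k$ imposes a
separate condition on each $c_r$. Hence, given $\cF_k$, the $c_r$ for missing
$r$ are independent and uniform on the sets
\[
U_k(r)=\{u\in\F_r^\times:uB_j\notin Z_r\text{ for all }j<k\text{ with }p_{j+1}>r\}.
\]
Write $h_k(r)$ for the probability, given $\cF_k$, that $B_k$ hits $r$.

Let $N$ be a large integer, and set
\[
L=\log N,\quad \ell=\log L,\quad \eta=L^{-1/4},\quad J=\lceil\ell^2\rceil,\quad
R_0=NL^{1/2},\quad R_1=N^\ell,\quad R_2=N^L.
\]
We write $\cE$ for any quantity that is $O(L^{-\delta})$ for some constant
$\delta>0$; it absorbs powers of $\ell$ and $J$. A prime is \emph{small},
\emph{medium} or \emph{large} if it lies in $(1,R_0]$, $(R_0,R_1]$ or
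$(R_1,R_2]$, respectively. Note that at most $\pi(R_0)\ll N\eta^2$ terms of the
sequence are small.

Define a probability measure on the primes $r>R_0$ by
\[
\mu(r)=\frac dr\prod_{R_0<s<r}\Bigl(1-\frac ds\Bigr).
\]
By Mertens' theorem for progressions, for $r,y>R_0$ we have
\begin{equation}\label{eq:mu}
\mu(r)=\bigl(1+O(L^{-1})\bigr)\frac{d\log R_0}{r\log r},\qquad
\mu\{r>y\}=\bigl(1+O(L^{-1})\bigr)\frac{\log R_0}{\log y}.
\end{equation}
Let $\theta$ and $\rho$ be the masses of the large and the medium primes. Then
$\theta\sim1/\ell$ and $\rho=1-\theta-O(L^{-1})$, so
\begin{equation}\label{eq:geom}
\rho^J=L^{-1+o(1)}\quad\text{and}\quad\sum_{0\le j<J}\theta\rho^j=1+\cE.
\end{equation}

\begin{lemma}\label{lem:AP}
In each statement, let $b$ be coprime to the modulus.
\begin{itemize}
\item[(i)] If $M\le N^{10}$ and $(M,m)=1$ then
$\mu\{r\text{ large}:r\equiv b\bmod M\}\ll\theta/\varphi(M)$.
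\item[(ii)] If $q\le N$ then $\mu\{r:r\equiv b\bmod q\}\ll\ell/q$.
\item[(iii)] With at most one exception $q^*$, every small $q$ satisfies
\[
\mu\{r\text{ large}:r\equiv b\bmod q\}=(1+\cE)\frac{\theta}{q-1}.
\]
If $q^*$ exists then $q^*\gg L$, and some Dirichlet $L$-function has a real zero
$1-O(L^{-1})$. If $a\equiv1\pmod m$ and $b$ is a quadratic non-residue modulo
$q^*$, then the left-hand side for $q=q^*$ is at least $\theta/(2q^*)$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:mu} and the Brun--Titchmarsh inequality
on dyadic intervals. In (ii), the interval $(2^iR_0,2^{i+1}R_0]$ contributes
$O\bigl(L/(q(L+i)(\ell+i))\bigr)$.

For (iii) we use Gallagher's prime number theorem \cite[Theorem~7]{Gallagher}
with $Q=N^2$. It gives, for an absolute $\delta>0$ and for $M\le N^2$,
$R_1\le y\le R_2$ and $y/N\le h\le y$,
\[
\sum_{\substack{y<n\le y+h,\ n\text{ prime}\\n\equiv b\bmod M}}\log n
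=\frac h{\varphi(M)}\Bigl(1-\omega\chi(b)+O\bigl(e^{-\delta\log y/L}\bigr)\Bigr).
\]
Here $\chi$ is the exceptional character, that is, the unique primitive real
character of conductor $M^*\le N^2$, if there is one, whose $L$-function has a
real zero exceeding $1-\delta/L$. We have $0\le\omega\le1$, and $\omega=0$ unless
$\chi$ exists and $M^*\mid M$. The zero is at distance
$\gg(M^*)^{-1/2}(\log M^*)^{-2}$ from $1$, so $M^*\gg L$.

The error term is $\cE$. Divide the large primes into intervals with
$h\asymp y/L$, on which $\mu(r)/\log r$ is constant up to a factor $1+\cE$, and
compare $M=mq$ with $M=m$. Since $M^*>m$, there is at most one $q=q^*$ with
$M^*\mid mq$, and $q^*\ge M^*/m$. For that prime, $\chi$ is the product of
$\bigl(\frac\cdot{q^*}\bigr)$ and a character modulo $m$, which gives the last
assertion.
\end{proof}

Let $\cG_k$ be generated by $\cF_k$ and the $c_r$ for all small $r$. Call the time
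$k$ \emph{free} if $p_{k+1}>R_0$; this is a $\cG_k$-measurable event. The least
prime exceeding $R_0$ that is hit by $B_k$ has the same distribution given $\cF_k$
as given $\cG_k$, namely
\[
\nu_k(r)=h_k(r)\prod_{R_0<s<r}(1-h_k(s)).
\]
At a free time, this is the distribution of $p_{k+1}$ given $\cG_k$.

Call $r>R_0$ \emph{blocked} at time $k$ if $r\mid B_k$, or if
$B_k\in B_jZ_rZ_r^{-1}$ modulo $r$ for some $j<k$. This makes sense for any list
$p_1,\ldots,p_k$. Let $\beta_k$ be the sum of the reciprocals of the blocked primes.

\begin{lemma}\label{lem:kernel}
Suppose that $k\le2N$ and $\log B_k\le2N^4$. Then
\begin{itemize}
\item[(i)] the blocked primes exceeding $N^8$ have reciprocal sum at most
$N^{-2}$, and $\beta_k\ll1$;
\item[(ii)] $\nu_k(r)\ge(1-O(\eta^2))\mu(r)$ if $r>R_0$ is not blocked;
\item[(iii)] $\nu_k(r)\le(1+O(\beta_k+\eta^2))\mu(r)\ll\mu(r)$ for all $r>R_0$.
\end{itemize}
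\end{lemma}
\begin{proof}
Put $\Delta(t)=\Res_x(f(x),f(tx))$. By Definition~\ref{def:adm}(ii), for integers
$t>1$ this is a non-zero integer with $\log|\Delta(t)|\ll\log t$. Every blocked
prime divides $B_k\prod_{j<k}\Delta(B_k/B_j)$, so there are $O(N^5)$ of them. Since
also $\sum_{R_0<r\le N^8}1/r\ll1$, we obtain (i).

For $r>R_0$ we have $h_k(r)\le d/(r-1-dk)=(d/r)(1+O(N/r))$. If $r$ is not blocked
then all $d$ elements of $Z_rB_k^{-1}$ lie in $U_k(r)$, so $h_k(r)\ge d/r$.
Parts (ii) and (iii) follow, since $N/R_0=\eta^2$ and
$\sum_{s>R_0}N/s^2\ll\eta^2$.
\end{proof}

Call the time $k$ \emph{tame} if $k\le N$ and $\log B_k\le N^4$. At a tame time,
Lemma~\ref{lem:kernel}(iii) and \eqref{eq:mu} give
\begin{equation}\label{eq:tail}
\PP(\log p_{k+1}>t\mid\cF_k)\ll L/t\quad\text{for all }t>0.
\end{equation}
Taking $t=N^3$, we see that
\begin{equation}\label{eq:tame}
\PP(N\text{ is not tame})\ll1/N.
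\end{equation}

\begin{lemma}\label{lem:cheb}
Let $(\mathcal H_k)$ be a filtration, let $\Lambda\in\N$, and let $X_k$ be finitely
many bounded random variables, with $X_k$ measurable for $\mathcal H_{k+\Lambda}$.
Then for $t>0$,
\[
\PP\Bigl(\Bigl|\sum_k\bigl(X_k-\EE[X_k\mid\mathcal H_k]\bigr)\Bigr|\ge t\Bigr)
\le\frac{2\Lambda}{t^2}\sum_k\EE X_k^2.
\]
\end{lemma}
\begin{proof}
Summands whose indices differ by at least $\Lambda$ are orthogonal, so this follows
from Chebyshev's inequality.
\end{proof}

\section{Primes that appear}\label{sec:appear}
A prime $q$ can be hit and still fail to appear, because a smaller prime is hit
at the same time. We first show that this soon becomes unlikely. Let $\sigma_k$ be
the sum of the reciprocals of the small primes missing at time $k$, and set
$k_0=\lceil NL^{-1/8}\rceil$.

\begin{lemma}\label{lem:sigma}
We have $\PP(\sigma_{k_0}>\eta)\ll L/N$.
\end{lemma}
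\begin{proof}
Suppose that $k$ is free and tame and that $\sigma_k>\eta$. Since $1/q^*\ll1/L$,
there is a set $\mathcal S$ of missing small primes other than $q^*$ that either
consists of one prime $r\le4/\eta$ or has reciprocal sum in $[\eta/4,\eta/2]$.
By Lemma~\ref{lem:AP}(i),(iii) and Bonferroni's inequality, the large $p$ for which
$B_kp$ hits a member of $\mathcal S$ have $\mu$-mass at least
\[
\frac\theta2\sum_{r\in\mathcal S}\frac1r-O(\theta\eta^2)\gg\theta\eta.
\]
By Lemma~\ref{lem:kernel}(i),(ii), it follows that
$\PP(p_{k+2}\text{ is small}\mid\cG_k)\gg\theta\eta$.

For $k<k_0$, let $X_k$ be the indicator of the event that $k$ is free and tame,
$\sigma_k>\eta$, and $p_{k+2}$ is small. It is $\cG_{k+1}$-measurable, and
$\sum X_k\le\pi(R_0)\ll NL^{-1/2}$. On the other hand, if $k_0$ is tame and
$\sigma_{k_0}>\eta$ then
\[
\sum_{k<k_0}\EE[X_k\mid\cG_k]\gg\theta\eta\,(k_0-\pi(R_0))\gg NL^{-3/8}\ell^{-1}.
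\]
The result follows from Lemma~\ref{lem:cheb} with $t=NL^{-1/2}$, and
\eqref{eq:tame}.
\end{proof}

\begin{lemma}\label{lem:excursion}
Let $k$ be a free and tame time with $\sigma_k\le\eta$, and let $q\le N$ be missing
at time $k$.
\begin{itemize}
\item[(i)] Let $q\ne q^*$ and $0\le j<J$, with $j=0$ if $q<\sqrt N$. Given $\cG_k$,
the probability that $p_{k+1}$ is large, $p_{k+2},\ldots,p_{k+j+1}$ are medium and
$p_{k+j+2}=q$ is at least
\[
(1+\cE)\,\theta\rho^j\frac{|Z_q|}{q-1}.
\]
\item[(ii)] Let $q=q^*$ and $a\equiv1\pmod m$. Given $\cG_k$, the probability that
$q\in\{p_{k+2},p_{k+3}\}$ is $\gg\theta^2/q$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider tuples $(r_0,\ldots,r_j)$ with $r_0$ large and $r_1,\ldots,r_j$ medium,
weighted by $\mu(r_0)\cdots\mu(r_j)$. Put $C_i=B_kr_0\cdots r_{i-1}$. Summing first
over $r_0$ with Lemma~\ref{lem:AP}(iii), we find that the tuples for which
$C_{j+1}$ hits $q$ have weight $(1+\cE)\theta\rho^j|Z_q|/(q-1)$. From these we
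discard three families, each of weight $\cE\theta\rho^j/q$.

First discard the tuples for which some $C_i$ with $1\le i\le j+1$ hits a small
prime $s\ne q$, which is necessarily missing at time $k$. Given $i$, $s$ and
$r_1,\ldots,r_j$, the prime $r_0$ lies in one of at most $d^2$ classes modulo $qs$.
By Lemma~\ref{lem:AP}(i), the total weight is $\ll J\sigma_k\theta\rho^j/q$.

Next discard those for which some $C_i$ with $1\le i\le j$ hits $q$. Then
$r_i\cdots r_j\in Z_qZ_q^{-1}$, so given $r_1,\ldots,r_{j-1}$, the prime $r_j$ lies
in one of $O(J)$ classes modulo $q$. Applying Lemma~\ref{lem:AP}(i) to $r_0$ and
(ii) to $r_j$, the weight is $\ll(J\ell/q)\theta\rho^j/q$. This family is empty
unless $j\ge1$, in which case $q\ge\sqrt N$.

Finally discard those for which some $r_i$ is blocked with respect to the list
$p_1,\ldots,p_k,r_0,\ldots,r_{i-1}$. By Lemma~\ref{lem:kernel}(i), the tuples in
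which this happens with $r_i>N^8$ have weight $O(JN^{-2})$, which is acceptable by
\eqref{eq:geom}. If $r_i\le N^8$ then $i\ge1$, and there are two cases.
\begin{itemize}
\item The prime $r_i$ divides $B_kr_1\cdots r_{i-1}$, or divides
$\Delta(r_{i'}\cdots r_{i-1})$ for some $1\le i'<i$. Given $r_1,\ldots,r_{i-1}$,
this leaves at most $N+O(J^2\log R_1)$ choices of $r_i$, of mass $O(\eta^2)$. The
condition does not involve $r_0$, so the sum over $r_0$ is still $O(\theta/q)$.
\item Otherwise $C_i\in B_nZ_{r_i}Z_{r_i}^{-1}$ modulo $r_i$ for some $n\le k$.
Given $r_1,\ldots,r_j$, the prime $r_0$ then lies in one of $O(N)$ reduced classes
modulo $qr_i$. By Lemma~\ref{lem:AP}(i), these have mass
$\ll\theta N/(qr_i)\le\theta\eta^2/q$.
\end{itemize}
Summing over $i$, the two cases contribute $O(J\eta^2\theta\rho^j/q)$.

Along any remaining tuple, the times $k,\ldots,k+j$ are free and each $r_i$ is
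unblocked. By Lemma~\ref{lem:kernel}(ii), the next $j+1$ terms are
$r_0,\ldots,r_j$ with probability at least
$(1-O(J\eta^2))\mu(r_0)\cdots\mu(r_j)$. The only small prime hit by $C_{j+1}$ is
$q$, so $q$ is the following term. This proves (i).

For (ii), suppose first that $B_kb$ hits $q$ for some non-residue $b$ modulo $q$.
Then the argument above with $j=0$ and the last part of Lemma~\ref{lem:AP}(iii)
show that $p_{k+2}=q$ with probability $\gg\theta/q$. Otherwise, note that the
large non-residues $p$ have mass $\gg\theta$, while the large $p$ for which $B_kp$
hits a small prime have mass $O(\theta\eta)$. So with probability $\gg\theta$, the
term $p_{k+1}$ is a large non-residue and $k+1$ is free. The first case then
applies at time $k+1$.
\end{proof}

\begin{proposition}\label{prop:appear}
Fix $0<\varepsilon<1$. With probability $1-O(L^{-2})$, every
$q\le(1-\varepsilon)dN/L$ occurs among $p_1,\ldots,p_N$, with the possible
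exception of $q^*$ when $a\not\equiv1\pmod m$.
\end{proposition}
\begin{proof}
Fix such a $q$. Let $t_1<t_2<\cdots$ be the free times from $k_0$ on; they are
stopping times for $(\cG_k)$. Let $E_i$ be the event that $\sigma_{k_0}\le\eta$,
$t_i$ is tame, and $q$ is missing at time $t_i$. Then $E_{i+1}\subset E_i$, and
$u_i=\PP(E_i)$ vanishes for $i>N+1$.

Apply Lemma~\ref{lem:excursion} on $E_n$ at time $t_n$, for every $n\ge i$. The
events in part (i) of the lemma are disjoint as $n$ and $j$ vary, since
$p_{t_n+1}$ must be the last large term before $q$. Those in part (ii) overlap at
most twice. By \eqref{eq:geom}, it follows that
\[
u_i\ge\lambda V_i,\quad\text{where }V_i=\sum_{n\ge i}u_n.
\]
Here we may take $\lambda=(1+\cE)d/q$ if $q\ge\sqrt N$ and $q\ne q^*$, and
$\lambda\asymp\theta^2/q$ otherwise.

Hence $V_1\le1/\lambda$ and $V_{i+1}\le(1-\lambda)V_i$. With
$n=\lceil1/\lambda\rceil$ we have $nu_{i+n}\le V_i$, and therefore
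$u_i\ll e^{-\lambda i}$ for all $i$.

If $N$ is tame, $\sigma_{k_0}\le\eta$, and $q$ is missing at time $N$, then $E_i$
holds for $i=N-k_0-\pi(R_0)=(1+\cE)N$. Now sum $u_i$ over $q$. The primes
$q\ge\sqrt N$ other than $q^*$ contribute
$\ll N\exp(-(1+\cE)L/(1-\varepsilon))\ll N^{-\varepsilon/2}$. The primes below
$\sqrt N$ contribute $O(1/N)$, and $q^*$ contributes
$O(\exp(-\delta L/\ell^2))$ for some $\delta>0$. We conclude by
Lemma~\ref{lem:sigma} and \eqref{eq:tame}.
\end{proof}

\section{Primes that remain missing}\label{sec:survive}
We now need an upper bound for the rate at which primes appear. The last
survivors are so few that rare events could remove them all, so we cannot simply
discard the steps that follow small terms. We control those steps through the
sizes of the sets $U_k(r)$.

Fix $0<\varepsilon<1$, and put $\gamma=\varepsilon/10$ and
$I=\cP\cap(N/L^5,R_0]$, so that $\sum_{r\in I}1/(r-1)\ll\ell/L$. For $r\in I$, let
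$Y_k(r)=1/|U_k(r)|$ if $r$ is missing at time $k$, and $Y_k(r)=0$ otherwise. Call
$r$ \emph{exposed} at time $k$ if $Y_k(r)>N^{-\gamma}$. An exposed prime stays
exposed until it appears. Let $W_k$ be the sum of $Y_k(r)$ over the unexposed
$r\in I$.

\begin{lemma}\label{lem:exposed}
With probability $1-O(L^{-5/4})$, at most $N^{2\gamma}$ primes are ever exposed,
and $W_k\le\eta$ for all $k$.
\end{lemma}
\begin{proof}
For $\mathcal S\subset I$, we claim that $\Pi_k=\prod_{r\in\mathcal S}Y_k(r)$ is a
supermartingale for $(\cF_k)$. Indeed, suppose that $r$ is missing at time $k$ and
$p_{k+1}=p\ne r$. Then $|U_{k+1}(r)|$ equals $(1-h_k(r))|U_k(r)|$ if $r<p$, and
$|U_k(r)|$ if $r>p$. Hence
\[
\EE[\Pi_{k+1}\mid\cF_k]\le\Pi_k\sum_{p\notin\mathcal S}h_k(p)
\prod_{s<p,\ s\notin\mathcal S}(1-h_k(s))\le\Pi_k.
\]
By the maximal inequality, $r$ is ever exposed with probability at most
$N^\gamma/(r-1)$, and the first assertion follows from Markov's inequality.
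Similarly, $\sum_{r\ne s}Y_k(r)Y_k(s)$ ever exceeds $\eta^2/2$ with probability
$O(\ell^2L^{-2}\eta^{-2})$. If it does not, then
$W_k^2\le\eta^2/2+N^{-\gamma}W_k$, so $W_k\le\eta$.
\end{proof}

Call the time $k$ \emph{clean} if it is tame and $\beta_k\le\eta$. Call it
\emph{prepared} if for some $0\le j<J$, the term $p_{k-j}$ is large,
$p_{k-j+1},\ldots,p_k$ are medium, and the times $k-j-1,\ldots,k$ are clean.

\begin{lemma}\label{lem:prepared}
With probability $1-O(N^{-1/2})$, all but $O(J\eta N)$ tame times are prepared.
\end{lemma}
\begin{proof}
Suppose that $1\le k\le N$ and that $k-1$ is tame. We first show that
\begin{equation}\label{eq:beta}
\EE\bigl[\beta_k\mathbf 1_{R_0<p_k\le R_2}\mid\cF_{k-1}\bigr]\ll\eta^2.
\end{equation}
The blocked primes that divide $B_k$, are at most $NL^3$, or exceed $N^8$
contribute $O(\eta^2)$ to $\beta_k$. Any other prime $r$ is blocked only if $p_k$
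lies in one of $O(N)$ classes modulo $r$ determined by $\cF_{k-1}$. The integers of
$(R_0,R_2]$ in one class have reciprocal sum $O(1/R_0+L^2/r)$. So by
Lemma~\ref{lem:kernel}(iii), this has probability $O(\eta^2)$. Summing with the
weights $1/r$ gives \eqref{eq:beta}.

By \eqref{eq:beta} and \eqref{eq:tail}, the conditional probability that either
$p_k>R_2$, or $R_0<p_k\le R_2$ and $\beta_k>\eta$, is $O(\eta)$. Also, by
Lemma~\ref{lem:kernel}(i),(ii), the conditional probability that $p_k$ is medium is
at most $1-\theta/2$. So $J$ consecutive steps from tame times are all medium with
conditional probability at most $(1-\theta/2)^J\le\eta$. By Lemma~\ref{lem:cheb},
with probability $1-O(N^{-1/2})$ these events occur $O(\eta N)$ times in all.
There are also $O(\eta^2N)$ small terms. A tame time $k>J$ is prepared unless it is
within $J$ steps of one of these occurrences.
\end{proof}

\begin{proposition}\label{prop:survive}
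Suppose that $a\equiv1\pmod m$, or that $q^*$ does not exist for any large $N$. Then
with probability $1-O(L^{-5/4})$, we have $q_N\le(1+\varepsilon)^2dN/L$.
\end{proposition}
\begin{proof}
Put $x=(1+\varepsilon)dN/L$ and
$\cQ=\cP\cap(x,(1+\varepsilon)x]\setminus\{q^*\}$, so that $|\cQ|\asymp N/L^2$. Let
$M_k$ be the number of primes of $\cQ$ missing at time $k$. With
$N_0=\lfloor N/L^3\rfloor$, we have $M_{N_0}\ge|\cQ|/2$. Let $T$ be the first time
$k\ge N_0$ at which $k=N$ or $M_k<N^{4\gamma}$. It suffices to show that
$M_T\ge N^{4\gamma}$.

Call $k$ \emph{good} if $N_0\le k<N$, $k$ is tame, every missing small prime lies in
$I$, $W_k\le\eta$, and $M_k\ge N^{4\gamma}$. We apply Proposition~\ref{prop:appear}
with $N_0$ in place of $N$, together with \eqref{eq:tame} and the last two lemmas.
Outside an event of probability $O(L^{-5/4})$, the conclusions of those lemmas hold
and every $k\in[N_0,T)$ is good.

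Call the term $p_{k+1}$ \emph{plain} if $k$ is good and $p_{k+1}$ is small and
unexposed at time $k$. Given $\cF_k$, this has probability at most $d\eta$. So,
discarding an event of probability $O(1/N)$, we may assume that there are no
$\Lambda=\lceil L\rceil$ consecutive plain terms.

Define $X_k=0$ unless $k$ is good and $p_{k+1}>R_0$. In that case, let $M_kX_k$ be
the number of $i\in[0,\Lambda)$ such that $p_{k+2},\ldots,p_{k+i+2}$ are small and
unexposed at time $k$, and $p_{k+i+2}\in\cQ$. We claim that
\begin{equation}\label{eq:potential}
\log(M_{N_0}/M_T)\le(1+\cE)\sum_kX_k+o(1).
\end{equation}
To see this, let $N_0<n\le T$ with $p_n\in\cQ$, and let $p_{k+1}$ be the last term up
to $p_n$ that is not plain. Then $n-k-1<\Lambda$. There are $O(LN^{2\gamma})$ values
of $n$ for which $k+1=N_0$ or $p_{k+1}$ is exposed at time $k$, and each has
$\log(M_{n-1}/M_n)\ll N^{-4\gamma}$. For every other $n$, the time $k$ is good,
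$p_{k+1}>R_0$, and $p_n$ is counted by $X_k$. Moreover
$\log(M_{n-1}/M_n)=(1+\cE)/M_k$. This proves \eqref{eq:potential}.

Write $X_k=X_k'+X_k''+X_k'''$. Here $X_k'$ is the contribution from $i\ge1$, and the
contribution from $i=0$ is put in $X_k''$ if $k$ is unprepared and in $X_k'''$ if it
is prepared.

Let $k$ be good, and let $r_1,\ldots,r_i,q$ be distinct missing small primes with
$q\in\cQ$. If the next terms are $p,r_1,\ldots,r_i,q$ with $p>R_0$, then $p$ is the
least prime above $R_0$ hit by $B_k$, the product $B_kp$ hits $r_1$, and so on until
$B_kpr_1\cdots r_i$ hits $q$. These events concern disjoint sets of coordinates of
$c$, so they are independent given $\cF_k$. The one concerning $r_n$ has probability
at most $dY_k(r_n)$. For each value of $c_q$, the last event confines $p$ to $d$
classes modulo $q$, whose $\nu_k$-mass is $O(\ell/x)$ by Lemmas~\ref{lem:kernel}(iii)
and \ref{lem:AP}(ii). Summing over $p$, $q$ and the unexposed $r_n$, we find that the
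index $i$ contributes $O((d\eta)^i\ell/x)$ to $\EE[X_k\mid\cF_k]$. Since
$N/x\asymp L$, Lemma~\ref{lem:prepared} gives
\begin{equation}\label{eq:minor}
\sum_k\EE[X_k'+X_k''\mid\cF_k]\ll(\eta N+J\eta N)\ell/x=\cE L.
\end{equation}

Next consider the part of $X_k'''$ in which $k$ is prepared with a given $j$, and
condition on $\cG_{k-j-1}$. On this event $M_k=M_{k-j-1}$. By
Lemma~\ref{lem:kernel}(iii), the $j+2$ steps from the clean times $k-j-1,\ldots,k$
take given values $r_0,\ldots,r_j,p$ with probability at most
$(1+\cE)\mu(r_0)\cdots\mu(r_j)\mu(p)$. We sum first over the large prime $r_0$, using
Lemma~\ref{lem:AP}(iii). Each missing $q\in\cQ$ is then hit by $B_{k+1}$ on this
event with probability at most $(1+\cE)\theta\rho^jd/x$. Summing over $q$ and $j$, and
using \eqref{eq:geom}, we obtain
\begin{equation}\label{eq:major}
\EE[X_k'''\mid\cG_{k-J}]\le(1+\cE)d/x.
\end{equation}

Finally, $0\le X_k\le\Lambda N^{-4\gamma}$ and $\EE X_k\ll\ell/x$, so
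$\sum_k\EE X_k^2\ll L^3N^{-4\gamma}$. Apply Lemma~\ref{lem:cheb} with $t=1$ to
$X_k'+X_k''$ and to $X_k'''$. By \eqref{eq:minor} and \eqref{eq:major}, outside a
further event of probability $O(N^{-\gamma})$ we have
$\sum_kX_k\le(1+\cE)L/(1+\varepsilon)$. Then \eqref{eq:potential} gives
\[
\log M_T\ge\Bigl(\frac\varepsilon{1+\varepsilon}-o(1)\Bigr)L>4\gamma L,
\]
as required.
\end{proof}

\section{A sieve estimate}\label{sec:sieve}
To pass to prime seeds, we only need to know that unlikely events stay unlikely.
An upper bound sieve therefore suffices.

\begin{lemma}\label{lem:sieve}
Let $X$ be large, let $n\le\log X/(\log\log X)^2$, and let $\mathcal B$ be an event
determined by $p_1,\ldots,p_n$. The proportion of primes $c\le X$ for which
$\mathcal B$ occurs, or the sequence has fewer than $n$ terms, is
\[
\ll\PP(\mathcal B)+\frac{n(\log\log X)^2}{\log X}.
\]
\end{lemma}
\begin{proof}
Put $z=X^\delta$ for a small constant $\delta>0$. We may assume that $n\ge1$ and
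restrict to $c>\sqrt X$. By a \emph{cylinder} we mean an event $\mathcal C$ that
prescribes $p_1,\ldots,p_k$ and requires that $B_k$ hits no prime up to $y$, where
$y\ge1$ and $B_ky\le z$. We claim that $\mathcal C$ contains
$O(\PP(\mathcal C)\pi(X))$ of our primes $c$.

Let $u$ run over all primes up to $z$. For our seeds, $\mathcal C$ amounts to
conditions $c\bmod u\in\Omega_u$, where $\Omega_u\subset\F_u^\times$ may be assumed
non-empty. Put $\omega(u)=u-|\Omega_u|$. If $u\nmid B_k$ then
$\omega(u)\le1+d\,\#\{j\le k:p_j>u\}+d\,\mathbf 1_{u\le y}$. Hence
\[
\sum_{u\le z}\frac{\omega(u)\log u}u\ll\log z+\log B_k+\log y\ll\delta\log X,
\]
and we choose $\delta$ so that the sum is at most $\frac14\log X$. By Montgomery's
large sieve \cite[Theorem~7.14]{IK}, the number of seeds in $\mathcal C$ is at most
$2X/G$, where
\[
G=\sum_e\prod_{u\mid e}\frac{\omega(u)}{u-\omega(u)}
\]
and $e\le\sqrt X$ runs over products of distinct primes $u\le z$. Form a random $e$ by
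including each $u$ independently with probability $\omega(u)/u$. By Markov's
inequality, $e\le\sqrt X$ with probability at least $\frac12$. This says that
$G\ge\frac12\prod_u(1-\omega(u)/u)^{-1}$. So the count is at most
$4X\,\PP(\mathcal C)\prod_{u\le z}(1-1/u)$, which proves the claim.

Now $\mathcal B\cup\{B_n>z\}$ is a disjoint union of cylinders, namely some with $k=n$
and $y=1$, and all those with $k<n$ and $y=z/B_k$. The latter also cover the seeds
whose sequence has fewer than $n$ terms. It remains to bound $\PP(B_n>z)$. Take
$N=\lceil\log z\rceil$, so that $k<n$ is tame whenever $B_k\le z$. At such a time,
\eqref{eq:tail} gives $\EE[\min(\log p_{k+1},\log z)\mid\cF_k]\ll L^2$. Thus
$\EE\min(\log B_n,\log z)\ll nL^2$, and Markov's inequality completes the proof.
\end{proof}

\section{Proof of main results}\label{sec:proof}
\begin{proof}[Proof of Theorems~\ref{thm:primes}, \ref{thm:haar} and \ref{thm:general}]
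It suffices to prove Theorem~\ref{thm:general}. A fixed $q\in\cP$ differs from $q^*$
for all large $N$, since $q^*\gg\log N$. By Proposition~\ref{prop:appear}, it is
omitted with probability $0$. This proves (i).

If $a\not\equiv1\pmod m$ then $q^*$ does not exist for large $N$, by \cite{OpenAI} and
Lemma~\ref{lem:AP}(iii). So in every case, Propositions~\ref{prop:appear} and
\ref{prop:survive} show that
\[
(1-\varepsilon)\frac{dN}{\log N}\le q_N\le(1+\varepsilon)^2\frac{dN}{\log N}
\]
with probability $1-O((\log N)^{-5/4})$. The error terms are summable over
$N=\lfloor(1+\varepsilon)^j\rfloor$. Since $q_n$ is non-decreasing and $\varepsilon$ is
arbitrary, (ii) follows from the Borel--Cantelli lemma.

By (ii), there is a function $\psi(X)\to0$ such that, with probability $1-o(1)$, we have
$|q_n\log n/(dn)-1|\le\psi(X)$ for all $n\ge\log\log X$. Apply Lemma~\ref{lem:sieve} to
the event that this fails for some $n$ in the range given in (iii). That proves the first
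assertion of (iii). The second follows from the first, applied with $\varepsilon/2$ and
the largest permitted $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $K$ be the $m$th cyclotomic field, and identify $\Gal(K/\Q)$ with
$(\Z/m\Z)^\times$.

We begin with (i). If $a\equiv1$, take $f=x+1$ when $m=1$, and the cyclotomic polynomial
$\Phi_m(mx)$ otherwise. For $n\in\N$ we have $f(n)>1$, and all its prime factors are
$\equiv1\pmod m$.

Now suppose that $a\not\equiv1$, and let $F$ be the fixed field of $a$, so that $K/F$ is
quadratic. For a place $u$ of $\Q$, let $\chi_u:(F\otimes\Q_u)^\times\to\{\pm1\}$ be the
product of the local norm residue characters of $K/F$ at the places above $u$. By
reciprocity, $\prod_u\chi_u(\xi)=1$ for $\xi\in F^\times$. The character $\chi_u$ is
non-trivial exactly when $a\in D_u$.

Choose a place $v$ with $a\in D_v$. We take $v=\infty$ if $a\equiv-1$, and in any
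unobstructed case we take a place that is not a prime $\equiv a$. Call $n\in\N$
\emph{suitable} if $n^2\equiv1\pmod m$, and $v\nmid n$ when $v$ is finite. Then
$\chi_v(n)=1$ for suitable $n$. This is clear for $v=\infty$. For finite $v$ we have
$a\not\equiv\pm1$, so $[F:\Q]=\varphi(m)/2$ is even. By functoriality, $\chi_v(n)$ is the
local Artin symbol for $K/\Q$ of the $v$-adic unit $n^{[F:\Q]}\equiv1\pmod m$, and this is
trivial.

Since $F$ is dense in $F\otimes\Q_v$, there is $\alpha\in\OF$ with $\chi_v(\alpha)=-1$ and
$\sigma\alpha\ne\pm\alpha$ for all $1\ne\sigma\in\Gal(F/\Q)$. Dividing by suitable primes,
we may assume that no prime $r\equiv a$ with $r\ne v$ divides $\alpha$. Let $t$ be a large
even power of the product of the primes $u\ne v$ with $u\not\equiv a$ that divide
$m\Disc(\alpha)$. Let $s=1$ if $v=\infty$, and otherwise let $s$ be a large even power of
$v$. Put
\[
g(x)=N_{F/\Q}(s+t\alpha x),\qquad f(x)=g(x)g(-x).
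\]

Let $n$ be suitable, and put $\xi=s+t\alpha n$. Then $\xi/(t\alpha n)$ is a square in
$F\otimes\Q_v$, so $\chi_v(\xi)=-1$. For each prime $u\mid t$, $\xi$ is a square in
$F\otimes\Q_u$. If $v\ne\infty$ then $\chi_\infty$ is trivial. Hence $\chi_r(\xi)=-1$ for
some prime $r\nmid st$, and necessarily $r\nmid m$. So $\xi$ is divisible by a prime
$\pp\mid r$ of $F$ that is inert in $K$.

Suppose that $r\not\equiv a$. Then $r\nmid\Disc(\alpha)$, so $\alpha$ generates
$\OF/\pp$. But $\alpha\equiv-s/(tn)\pmod\pp$, so $\pp$ has norm $r$, and its being inert
means that $r\equiv a$. This contradiction shows that $r\equiv a$. Since $r\mid g(n)$ and
$f(0)=s^{\varphi(m)}$, and since $f$ has no roots in $\N$, we conclude that
$f(cx)\in\GEM(a,m)$ for the stated values of $c$. The assertion about $f(0)$ also follows.

The roots $\pm s/(t\,\sigma\alpha)$ of $f$ are $\varphi(m)$ distinct elements of $F$, and
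their quotients have norm $\pm1$. Every prime $r\equiv a$ splits completely in $F$. If
$r\ne v$ then $t\alpha$ is a unit at some prime above $r$, so $g$ has a root modulo $r$.
Thus $f$ is admissible.

For (ii), we combine reciprocity with the use of Hypothesis~H in \cite{Pollack}. Suppose
that $f\in\GEM(a,m)$ and that no prime $\equiv a$ divides $f(0)$. Let $g_1,\ldots,g_k$ be
the distinct non-constant irreducible factors of $f$ in $\Z[x]$, with positive leading
coefficients. Choose a root $\alpha_i$ of $g_i$, and put $F_i=\Q(\alpha_i)$ and
$H_i=\Gal(KF_i/F_i)\subset(\Z/m\Z)^\times$. Let $S$ consist of the primes up to $\deg f$,
together with those dividing $mf(0)\Disc(g_1\cdots g_k)$ or the leading coefficient of $f$.

Fix a large $e$, and consider large $n\in\N$ such that, for $u\in S$,
\[
n\equiv0\pmod{u^e}\quad\text{if }u\equiv a\pmod m,
\qquad n\equiv1\pmod{u^e}\quad\text{otherwise}.
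\]
Then $n\equiv1\pmod m$, $(n,f(0))=1$, and no prime $\equiv a$ in $S$ divides $f(n)$. As
$f(0)f(1)\ne0$, we can write $g_i(n)=C_ih_i$, where $h_i>0$ has no prime factor in $S$,
$C_i$ has all its prime factors in $S$, and $C_i$ and $h_i\bmod m$ are independent of $n$.
The number $h_i$ is the norm of the prime-to-$S$ part of the ideal $(n-\alpha_i)$. So
$h_i\bmod m$ is the Artin symbol of that ideal in $KF_i/F_i$, and in particular it lies in
$H_i$.

We claim that $h_i\equiv1$ if $H_i=\{1,a\}$. In that case, since $a\bmod m$ is obstructed,
every place of $F_i$ splits in $KF_i$ unless it lies above a prime $\equiv a$. By
reciprocity, $h_i\bmod m$ is therefore the product of the local symbols of $n-\alpha_i$ at
the places above the primes $u\equiv a$ in $S$. For large $e$, these agree with the local
symbols of $-\alpha_i$. Their product is trivial, again by reciprocity, because $\alpha_i$
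is an $S$-unit.

Hence, whenever $h_i\equiv a$, there is some $b_i\in H_i\setminus\{1,a\}$. For these $i$,
the Chebotarev density theorem gives distinct primes $u_i\notin S$ such that
$u_i\equiv b_i\pmod m$ and $g_i$ has a root modulo $u_i$. The root is simple and is not a
root of any other $g_j$. So we can restrict $n$ modulo $u_i^2$ to make $u_i$ divide
$g_i(n)$ exactly once and divide no other $g_j(n)$. For the remaining $i$, put $u_i=1$.

Write the resulting progression as $n=n_0+My$. The polynomials $g_i(n_0+My)/(C_iu_i)$ have
integer coefficients and are irreducible over $\Q$, and none of their values is
$\equiv a\pmod m$. Their product has no fixed prime divisor, since its values are coprime to
$M$ and every prime not dividing $M$ exceeds $\deg f$ and does not divide the leading
coefficient. By Hypothesis~H, they are simultaneously prime for infinitely many $y\in\N$.
For such $y$, $f(n)$ has no prime factor $\equiv a\pmod m$. This contradicts
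$f\in\GEM(a,m)$, and completes the proof.
\end{proof}

\end{document}
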